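\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Om}{\Omega}
\newcommand{\Sp}{\mathcal S}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}

\title{Boundary eigenvalues of stochastic matrices with few free rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider stochastic matrices of order $n\ge4$ that agree with a circulant matrix outside a set of free rows. Verbeken and Ginis found how large a block of free rows must be to attain a whole Karpelevi\v{c} arc. We prove that this threshold holds at each point between the endpoints, wherever the free rows are placed: if the endpoints have orders $2\le q<s$, every such point needs $\floor{n/q}$ free rows. This settles their question about arcs inherited from smaller orders. The proof gives two results about general stochastic matrices. First, for every $b$, we find the exact eigenvalue region of the matrices with at most $b$ non-deterministic rows. Second, a boundary eigenvalue fixes the nonzero spectrum of a closed class and forces a definite number of deterministic rows, whether or not the order is minimal. We also show, for $n\ge10$, that a circulant relation between any two rows excludes some complete stochastic spectrum.
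\end{abstract}

\section{Introduction}\label{sec:intro}

The Karpelevi\v{c} region $\Theta_n$ collects the eigenvalues of all row-stochastic matrices of order $n$. Circulant stochastic matrices reach only the polygon $H_n$ whose vertices are the $n$th roots of unity. Verbeken and Ginis \cite{VG} asked how many rows of a circulant matrix have to be released before the rest of $\Theta_n$ appears. They answered this for whole boundary arcs and for a block of consecutive rows. We answer it for each boundary point and for rows in arbitrary positions.

Label the states by $\mathbb Z_n$ and let $F\subseteq\mathbb Z_n$ be a set of \emph{free} states. The class $\Q_{n,F}$ consists of the stochastic matrices $P$ for which one probability vector $c$ satisfies
\[
 P_{ij}=c_{j-i}\qquad(i\notin F,\ j\in\mathbb Z_n).
\]
Write $\Om_{n,F}$ for the set of their eigenvalues and $\Sp_{n,F}$ for the set of their complete spectra, with multiplicities. Put $\Sp_n=\Sp_{n,\mathbb Z_n}$. A \emph{block} is a set of cyclically consecutive states. The matrices with a Toeplitz interior in \cite{VG} are obtained from the block $F=\{-m,\ldots,m-1\}$, and their region is denoted there by $\Om_{n,m}$.

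For $n\ge4$, the boundary of $\Theta_n$ has one arc for each pair of consecutive Farey fractions of order $n$ \cite{Karp,Ito}. Its endpoints are roots of unity of coprime orders $q<s\le n$ with $q+s>n$. We call its other points \emph{inner points}. The two arcs with $q=1$ are sides of $H_n$.

\begin{theorem}[Pointwise thresholds]\label{thm:main}
Let $n\ge4$ and $F\subseteq\mathbb Z_n$.
\begin{enumerate}
\item[\rm(a)] Consider an arc with endpoint orders $2\le q<s$. If $|F|<\floor{n/q}$, then $\Om_{n,F}$ contains no inner point of the arc. If $F$ contains a block of $\floor{n/q}$ states, then $\Om_{n,F}$ contains the whole arc.
\item[\rm(b)] The equality $\Om_{n,F}=\Theta_n$ requires $|F|\ge\floor{n/2}$. It holds if $F$ contains a block of that size.
\item[\rm(c)] For $n\ge10$, one has $\Sp_{n,F}=\Sp_n$ if and only if $|F|\ge n-1$.
\end{enumerate}
\end{theorem}

For blocks of size $2m$, the three parts give back the thresholds $\ceil{\frac12\floor{n/q}}$, $\ceil{(n-1)/4}$ and $\floor{n/2}$ of \cite[Theorem~1.1]{VG}, in the stated ranges of $n$. The sufficiency statements come from the construction in that paper; the new content is the lower bounds. Below the arc threshold, \cite{VG} excludes the points near one endpoint. It excludes all inner points under the extra hypothesis that they do not occur at any order smaller than $n$ \cite[Theorem~6.6]{VG}, and poses the remaining case as a problem \cite[Section~8]{VG}. An example is the arc from $e^{2\pi i/3}$ to $e^{3\pi i/4}$ with $n=10$ and $m=1$. Part~(a) solves this problem. For every $m\ge1$, the set $\Om_{n,m}\cap\partial\Theta_n$ consists exactly of the roots of unity of order at most $n$, the two arcs with $q=1$, and the arcs with $\floor{n/q}\le2m$.

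Call a row \emph{branching} if it has more than one positive entry, and \emph{deterministic} otherwise. The rows outside $F$ are either all deterministic or all branching. Our next two theorems address these alternatives.

Let $\Theta_{n,b}$ be the set of eigenvalues of stochastic matrices of order $n$ with at most $b$ branching rows. Put $\rho_{n,b}(\theta)=1$ if $\theta/2\pi$ is a fraction with denominator at most $n$. Otherwise let $p/q$ and $p'/s$, with $q<s$, be the two Farey fractions of order $n$ adjacent to $\theta/2\pi$, and put
\[
 A=|q\theta-2\pi p|,\qquad B=|s\theta-2\pi p'|,\qquad r=\min\{b,\floor{n/q}\}.
\]
If $A+B/r<\pi$, let $\rho_{n,b}(\theta)$ be the unique solution in $(0,1)$ of
\begin{equation}\label{eq:radius}
 \rho^q\sin(B/r)+\rho^{s/r}\sin A=\sin(A+B/r).
\end{equation}
If $A+B/r\ge\pi$, put $\rho_{n,b}(\theta)=0$. Since $sA+qB=2\pi$, the latter case occurs only for $b=1$ and $0<|\theta|\le\pi/(n-1)$, modulo $2\pi$.

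\begin{theorem}[The region with $b$ branching rows]\label{thm:region}
For $n\ge4$ and $1\le b\le n$,
\[
 \Theta_{n,b}=\{\rho e^{i\theta}:\theta\in\mathbb R,\ 0\le\rho\le\rho_{n,b}(\theta)\}.
\]
Each of these points is an eigenvalue of a stochastic matrix that agrees with a circulant permutation matrix outside a prescribed block of $b$ rows.
\end{theorem}

Thus, for a block $F$ of size $b$, this is the exact region of the members of $\Q_{n,F}$ whose shared rows are deterministic.

\begin{theorem}[Realisations at every order]\label{thm:structure}
Let $n\ge4$, let $\lambda$ be an inner point of an arc of $\Theta_n$ with endpoint orders $q<s$, and put $d=\floor{n/q}$. Every stochastic matrix $P$ of order $n$ with eigenvalue $\lambda$ has at least $d$ branching rows and at least $qd+s-n-d$ deterministic rows. It has a closed communicating class $S$ whose submatrix satisfies
\begin{equation}\label{eq:ito}
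 \det(I-zP_S)=(1-\beta z^q)^d-\alpha^dz^s,
\end{equation}
where $\alpha=1-\beta\in(0,1)$ depends only on $n$ and $\lambda$.
\end{theorem}

For $b=n$, Theorem~\ref{thm:region} is Karpelevi\v{c}'s theorem in the radial form of Kirkland, Laffey and \v{S}migoc \cite{KLS}. The case $b=1$ corresponds to Kirkland's region for Leslie matrices \cite{Kirkland}; see also \cite{Djokovic}. One particular transition pattern with two branching rows is treated in \cite{VGtwo}. When $n$ equals the least possible order $\max\{qd,s\}$, formula \eqref{eq:ito} is \cite[Theorem~6.1]{VG}. At that order the row counts are \cite[Lemma~6.5]{VG}, which rests on the classifications \cite{VGII,VGIII} that continue the work of Kirkland and \v{S}migoc \cite{KS}. We do not use those classifications.

The method comes from the proof of Karpelevi\v{c}'s theorem. Invariant polygons and boundary contact are due to Dmitriev and Dynkin \cite{DD}. Vertex replacement, first returns and a projective deformation are due to Karpelevi\v{c} \cite{Karp}. We follow their arrangement in \cite{VGpoly}, from which we also take the count of vertices with non-vertex images, the exchange of stochastic factors and the use of Jensen's inequality. That proof selects a single polygon of least order by compactness, whereas we need information about every realisation. We therefore connect an arbitrary irreducible polygon to a normal form by finitely many cuts, respecting the bound on branching rows. The cuts preserve the cycles of two monotone maps on the vertices. Counting the crossings of these cycles then produces the deterministic rows.

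Section~\ref{sec:chains} constructs and compares the candidate eigenvalues. Sections~\ref{sec:polygons} and~\ref{sec:returns} prove Theorem~\ref{thm:region}. Section~\ref{sec:boundary} proves Theorem~\ref{thm:structure} and the first two parts of Theorem~\ref{thm:main}. Section~\ref{sec:spectra} derives part~(c) from a matrix family introduced in \cite{VG}.

\section{Farey triples and chain realisations}\label{sec:chains}

Fix $n\ge4$ and $1\le b\le n$. Let $\theta/2\pi$ be a real number that is not a fraction with denominator at most $n$. A \emph{triple} for $\theta$ is $T=(p/q,p'/s,r)$, with $q,s,r$ positive integers, such that
\[
 \frac pq<\frac\theta{2\pi}<\frac{p'}s,\qquad p'q-ps=1,\qquad
 r\le b,\qquad qr\le n,\qquad r\le s\le n,
\]
and such that $A=q\theta-2\pi p$ and $B=2\pi p'-s\theta$ satisfy $A+B/r<\pi$. Here we require neither $q<s$ nor $q+s>n$. For $\lambda=\rho e^{i\theta}$ with $\rho>0$, put
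\[
 X=\rho^{-q}e^{-iA}=\lambda^{-q},\qquad Y=\rho^{-s/r}e^{iB/r},\qquad
 \text{so that } Y^r=\lambda^{-s}.
\]
Then
\begin{equation}\label{eq:weights}
 1=\beta X+\alpha Y,\qquad
 \beta=\frac{\rho^q\sin(B/r)}{\sin(A+B/r)},\qquad
 \alpha=\frac{\rho^{s/r}\sin A}{\sin(A+B/r)}.
\end{equation}
The sum $\alpha+\beta$ increases strictly with $\rho$, starts at $0$ and exceeds $1$ at $\rho=1$. We call the value $\rho(T)$ at which it equals $1$ the \emph{radius} of $T$. It is the solution of \eqref{eq:radius}.

The matrices in the next proof are those of \cite[Theorem~2.1]{VG}, which build on \cite{JP}.

\begin{lemma}\label{lem:chains}
If $T$ is a triple and $0<\rho\le\rho(T)$, then $\lambda$ is an eigenvalue of a stochastic matrix of order $n$ that follows the rule $i\mapsto i+r$ outside a prescribed block of $r$ rows. The same holds with $r=1$ for $\lambda=\rho\zeta$, where $0<\rho\le1$ and $\zeta$ is a root of unity of order $2\le q\le n$.
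\end{lemma}
\begin{proof}
Let $i$ move to $i+r$ for $0\le i<n-r$. This divides the states into $r$ chains, each with at least $q$ states. Denote their last states by $e_j$, $j\in\mathbb Z_r$. As $r\le s\le n$, there are integers $\ell_j\ge1$ with sum $s$ such that chain $j$ has at least $\ell_j$ states. Give $e_j$ weight $\beta$ towards $e_j-(q-1)r$ and weight $\alpha$ towards $e_{j+1}-(\ell_{j+1}-1)r$, adding the weights if these states coincide. Call the resulting nonnegative matrix $M$.

Since $Y^r\lambda^s=1$, there are nonzero numbers $x_j$ with $x_{j+1}=Y\lambda^{\ell_{j+1}}x_j$. Put $v_{e_j-kr}=\lambda^{-k}x_j$. The equation $Mv=\lambda v$ holds along the chains, and at $e_j$ it is \eqref{eq:weights}. Let $u$ be a probability vector that is a left eigenvector of $M$ for its spectral radius. Since $\lambda\notin[0,\infty)$, we have $u^{\mathsf T}v=0$. Adding $(1-\alpha-\beta)u^{\mathsf T}$ to each row $e_j$ makes the matrix stochastic and keeps the eigenvector. A cyclic relabelling moves the block $\{e_j\}$ to the prescribed position. For $\lambda=\rho\zeta$, use the same construction with $r=1$, $\beta=\rho^q$ and $\alpha=0$.
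\end{proof}

To compare radii, put $\Psi(x)=-\log\cos x$ for $|x|<\pi/2$. This function is strictly convex. Every line through $1$ that avoids $0$ has a polar equation
\[
 \log|z|=\psi_\phi(\arg z),\qquad \psi_\phi(y)=\Psi(\phi+y)-\Psi(\phi),
\]
with $|\phi|<\pi/2$. Suppose one of $X,Y$ lies on such a line. Applying to \eqref{eq:weights} the real linear form that equals $1$ on the line gives
\begin{equation}\label{eq:beyond}
 \rho<\rho(T)\quad\Longleftrightarrow\quad
 \text{the line strictly separates the other point from }0.
\end{equation}
Likewise, $\rho=\rho(T)$ precisely when both points lie on the line.

\begin{lemma}\label{lem:compare}
Let $T=(p/q,p'/s,r)$ have the largest radius among all triples for $\theta$ and $-\theta$. Then $q+s>n$ and $\rho(T)=\rho_{n,b}(\theta)$. Moreover, either $q<s$ and $r=\min\{b,\floor{n/q}\}$, or $q>s$ and $r=1=\min\{b,\floor{n/s}\}$.
\end{lemma}
\begin{proof}
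Take $\rho=\rho(T)=e^{-\varepsilon}$. The points $X,1,Y$ are collinear, so for some $\phi$ the function $\psi=\psi_\phi$ satisfies
\[
 q\varepsilon=\psi(-A),\qquad s\varepsilon=r\psi(B/r).
\]
Suppose $q+s\le n$. Then $A\ne B$, by the assumption on $\theta$.

If $B>A$, consider the triple $(p/q,(p+p')/(q+s),r)$. It has the same point $X$, and $B$ is replaced by $B-A$. Convexity gives
\[
 r\psi\bigl((B-A)/r\bigr)\le r\psi(B/r)-A\psi'(0)<r\psi(B/r)+\psi(-A)=(q+s)\varepsilon.
\]
By \eqref{eq:beyond}, its radius is larger, which is a contradiction.

If $A>B$, consider the triple $((p+p')/(q+s),p'/s,1)$, whose angles are $A-B$ and $B$. Let $\phi_1$ describe the line through $1$ and its second point $\lambda^{-s}$, so that $\psi_{\phi_1}(B)=s\varepsilon$. Then
\[
 B\Psi'(\phi_1+B)>s\varepsilon=r\psi(B/r)>B\Psi'(\phi),
\]
and hence $\phi_1+B>\phi$. The function $\Psi(x-A)-\Psi(x)$ is strictly decreasing. Therefore
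\[
 \psi_{\phi_1}(B-A)=s\varepsilon+\Psi(\phi_1+B-A)-\Psi(\phi_1+B)
 <s\varepsilon+\psi(-A)=(q+s)\varepsilon.
\]
Again \eqref{eq:beyond} gives a larger radius. Thus $q+s>n$, and the two fractions are Farey neighbours of order $n$.

Let $q<s$ and $d=\floor{n/q}$. Then $s>n-q\ge d-1$. If $r<\min\{b,d\}$, we may replace $r$ by $r+1$. This increases the radius, because $(r+1)\psi(B/(r+1))<r\psi(B/r)$. Hence $r=\min\{b,d\}$. If $q>s$, then $2q>n$ forces $r=1$. The triple $(-p'/s,-p/q,1)$ for $-\theta$ has the same radius, and the preceding case applies to it.
\end{proof}

\section{Invariant polygons and their cycles}\label{sec:polygons}

In this section and the next, $\theta$ is as above and $\lambda=\rho e^{i\theta}\ne0$ is \emph{extremal}: it lies in $\Theta_{n,b}$, and no point farther out on its ray does. An eigenvalue of modulus $1$ would be a root of unity of order at most $n$, so $\rho<1$.

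Let $K\ne\{0\}$ be the convex hull of finitely many points and suppose $\lambda K\subseteq K$. We call $K$ an \emph{invariant polygon}. It has $0$ in its interior, because the orbit of a nonzero point under the nonreal number $\lambda$ lies in no closed half-plane bounded by a line through $0$. If $Mv=\lambda v$ with $M$ stochastic and $v\ne0$, then $K(v)=\conv\{v_i\}$ is an invariant polygon.

\begin{lemma}\label{lem:contact}
Let $M$ be irreducible and substochastic, of order at most $n$ and with at most $b$ branching rows. Suppose $Mv=\lambda v$ with $v\ne0$. Then $M$ is stochastic, and $\lambda v_i\in\partial K(v)$ for every branching row $i$. If $b=n$, this holds for every row.
\end{lemma}
\begin{proof}
If $M$ is not stochastic, its Perron root $\mu$ is less than $1$. Let $D$ be the diagonal matrix of a positive Perron vector. Then $\mu^{-1}D^{-1}MD$ is stochastic, has the zero pattern of $M$ and has eigenvalue $\lambda/\mu$. After adjoining absorbing states, this contradicts extremality.

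Suppose $\lambda v_i$ is interior to $K(v)$. For small $\eta>0$, the point $(1+\eta)\lambda v_i$ is a convex combination of all coordinates with strictly positive weights. Replace row $i$ by these weights divided by $1+\eta$. The new matrix satisfies the hypotheses but is not stochastic, a contradiction.
\end{proof}

Let $V$ be the vertex set of an invariant polygon $K$. A vertex $v$ is \emph{tight} if $\lambda v\in V$, and \emph{loose} otherwise. Put
\[
 h(K)=|V|,\qquad t(K)=|\lambda V\setminus V|,
\]
so that $t(K)$ counts the loose vertices. Let $P_K$ be a stochastic matrix indexed by $V$ whose row $v$ expresses $\lambda v$ with strictly positive weights on the vertices of the smallest face containing $\lambda v$. This face may be $K$ itself. We call $K$ \emph{critical} if $h(K)\le n$, $t(K)\le b$ and $P_K$ is irreducible. In that case Lemma~\ref{lem:contact} gives
\begin{equation}\label{eq:contact}
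 \lambda V\subseteq\partial K.
\end{equation}
A boundary point is a convex combination of the vertices in only one way. Hence $P_K$ is unique when $K$ is critical.

\begin{lemma}\label{lem:exists}
If $P$ is stochastic and $Pv=\lambda v$ with $v\ne0$, then $t(K(v))$ is at most the number of branching rows of $P$. A critical polygon exists.
\end{lemma}
\begin{proof}
For each loose vertex $u$, start at a state with coordinate $u$ and follow deterministic rows. Each step multiplies the coordinate by $\lambda$, so a branching row is reached. If distinct loose vertices $u,u'$ lead to the same row, then, say, $u=\lambda^ku'$ with $k\ge1$. But $\lambda u'$ is not extreme in $K(v)$, so neither is $\lambda^ku'$. This contradiction proves the bound.

Apply it to a matrix of order $n$ with at most $b$ branching rows and eigenvalue $\lambda$. A closed communicating class of $P_{K(v)}$ spans an invariant polygon whose matrix is the corresponding submatrix. This polygon is critical.
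\end{proof}

For a real number $x$, let $\floor{x}_K$ be the largest real argument of a vertex that is at most $x$, and let $\ceil{x}_K$ be the smallest one that is at least $x$. Define
\[
 L(x)=\floor{x+\theta}_K,\qquad U(x)=\ceil{x+\theta}_K.
\]
These maps are nondecreasing and commute with translation by $2\pi$, so they also act on $V$. For a critical polygon, the positive entries of row $v$ of $P_K$ are at $L(v)$ and $U(v)$.

List the real arguments of the $L$-periodic vertices as an increasing sequence $(\xi_i)_{i\in\mathbb Z}$. The map $L$ is an increasing bijection of this set and hence shifts the index. There are therefore a reduced fraction $p/q$ and an integer $r\ge1$ with
\[
 \xi_{i+qr}=\xi_i+2\pi,\qquad L(\xi_i)=\xi_{i+pr}.
\]
We say that $L$ has \emph{type} $(p/q,r)$. It then has exactly $r$ cycles on $V$, each of length $q$. The type of $U$ is defined in the same way. Every cycle contains a loose vertex, since $|\lambda|<1$. Consequently, the fraction of $L$ is less than $\theta/2\pi$ and that of $U$ is greater. Complex conjugation exchanges the roles of $L$ and $U$.

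\begin{lemma}[Crossings]\label{lem:crossing}
Let $L$ have type $(p/q,r)$, and let $\Gamma$ be a cycle of $U$, with fraction $p'/s$. At most $r(p'q-ps)$ loose vertices of $\Gamma$ are $L$-periodic. Equality holds if all its loose vertices are $L$-periodic.
\end{lemma}
\begin{proof}
For a vertex argument $x$, define $\nu(x)=i$ by $\xi_{i-1}<x\le\xi_i$. Then
\[
 U(x)\ge x+\theta>\xi_{i-1}+\theta\ge\xi_{i-1+pr},
\]
so $\nu(U(x))\ge\nu(x)+pr$. For a tight vertex equality holds, because $U(x)=L(x)\le\xi_{i+pr}$. If $x=\xi_i$ is loose, then $U(x)$ is the next vertex argument after $\xi_{i+pr}$, and $\nu(U(x))=\nu(x)+pr+1$. The $s$ increments along $\Gamma$ add up to $p'qr$. Both assertions follow.
\end{proof}

Let $K$ be critical. A \emph{cut} of $K$ is a polygon $K'=\conv V'$ with $|V'|\le|V|$, where $V'$ is minimal under inclusion among the subsets of $V\cup\lambda V$ whose convex hull contains $\lambda K$. Then $V'$ is the vertex set of $K'$, and $\lambda K'\subseteq\lambda K\subseteq K'\subseteq K$.

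\begin{lemma}\label{lem:cuts}
A cut $K'$ is critical, and $t(K')\le t(K)$. The types of $L$ and $U$, and the polynomial $\det(I-zP_K)$, are the same for $K$ and $K'$.
\end{lemma}
\begin{proof}
A vertex of $K$ that lies in $K'$ is a vertex of $K'$. Let $y$ be a loose vertex of $K'$. If $y\in V$, assign to it $\lambda y$, which lies in $\lambda V\setminus V$ but not in $V'$. If $y\notin V$, assign to it $y$, which lies in both $\lambda V\setminus V$ and $V'$. This assignment is injective, so $t(K')\le t(K)$.

By \eqref{eq:contact}, we have $V'\subseteq\partial K$ and $\lambda V\subseteq\partial K'$. Let the stochastic matrix $E$ express $\lambda V$ in terms of $V'$, and let $G$ express $V'$ in terms of $V$. Uniqueness gives $EG=P_K$. By minimality, $E$ has no zero column. Since $(GE)^{k+1}=GP_K^kE$, the matrix $GE$ is irreducible. It expresses $\lambda V'$ in terms of $V'$, so its support lies in that of $P_{K'}$. Thus $K'$ is critical and $P_{K'}=GE$. The two determinants agree.

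Put $f(x)=\floor{x}_K$ and $g(x)=\floor{x+\theta}_{K'}$. We claim that $L_K=fg$ on the vertex arguments of $K$, and $L_{K'}=gf$ on those of $K'$. The first identity is clear at $v\in V$ if $\lambda v\in V'$. Otherwise $\lambda v\in\partial K$ lies in an open edge of $K'$. That edge is then contained in an edge of $K$, which gives the identity. The second identity is clear at $y\in V'\cap V$. Any other $y\in V'$ lies in an open edge $(u,u')$ of $K$. As $\lambda y\in\partial K'$, the segment $[\lambda u,\lambda u']\subseteq K'$ lies in one edge of $K'$, and the identity follows.

Hence $g$ restricts to an increasing bijection between the two sets of periodic arguments. It commutes with translation by $2\pi$ and conjugates $L_K$ to $L_{K'}$. Their types are therefore equal. The same argument applies to $U$.
\end{proof}

\section{First returns and the extremal radius}\label{sec:returns}

We now bring a critical polygon into a form whose cycles can be read off. Round brackets denote open segments.

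\begin{lemma}\label{lem:run}
After finitely many cuts and possibly a complex conjugation, a critical polygon has the following properties. No sequence of cuts changes $h$ or $t$. Its vertices $v_j$, $j\in\mathbb Z_h$, can be numbered counterclockwise so that, for some integer $\kappa$, the points $w_j=\lambda v_{j-\kappa}$ satisfy
\begin{equation}\label{eq:run}
 w_j\in(v_{j-1},v_j)\quad(1\le j\le t),\qquad w_j=v_j\quad(t<j\le h).
\end{equation}
\end{lemma}
\begin{proof}
Cuts increase neither $h$ nor $t$, so we may assume the first property. It passes to all later cuts. A closed boundary arc that joins vertices and contains $k<h$ vertices then contains at most $k$ points of $\lambda V$. Otherwise these $k$ vertices and the images off the arc would be fewer than $h$ points with convex hull containing $\lambda K$.

Use indices in $\mathbb Z$, compare points by their real arguments, and give $\lambda v$ the argument of $v$ plus $\theta$. Choose $\kappa$ largest such that $v_{j-1}<w_j$ for all $j$. Then $w_i\le v_i$ for some $i$. If $w_j\ge v_{j+1}$ for some $j$, we can arrange $j<i<j+h$. The arc from $v_{j+1}$ to $v_i$ then has $i-j$ vertices and contains $w_j,\ldots,w_i$, which is impossible. Thus $v_{j-1}<w_j<v_{j+1}$ for all $j$.

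Call $j$ \emph{early} if $w_j<v_j$ and \emph{late} if $w_j>v_j$. Suppose $j$ is early and $j+1$ is not, or $j$ is late and $j-1$ is not. Replacing $v_j$ by $w_j$ then leaves every image in the convex hull. It is a cut, because $h$ cannot decrease. We call such a vertex $v_j$ \emph{removable}.

Fix a vertex $v_*$. Keep replacing removable vertices other than $v_*$, numbering each new polygon as above. The polygons decrease strictly. All of them contain the orbit of $v_*$, and hence a fixed disc about $0$. Their vertices lie in $\bigcup_{k\ge0}\lambda^kV$, and only finitely many points of this set lie outside the disc. The process therefore stops, with at most one removable vertex.

Unless all indices are early or all are late, each maximal run of early indices and each maximal run of late indices supplies its own removable vertex. There is thus exactly one run. Conjugation turns a late run into an early one, and a shift of the numbering gives \eqref{eq:run}.
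\end{proof}

The next two lemmas concern a polygon as in Lemma~\ref{lem:run}, with $t\ge2$.

\begin{lemma}\label{lem:returns}
There are integers $k\ge0$, $\ell\ge1$ and $1\le\delta\le t$ such that $v_0=\lambda^kv_t$ and, for $0\le j\le t$, the first non-vertex in the orbit of $v_j$ is
\begin{equation}\label{eq:returns}
 \lambda^\ell v_j=w_{j+\delta}\quad(j+\delta\le t),\qquad
 \lambda^{\ell+k}v_j=w_{j+\delta-t}\quad(j+\delta>t).
\end{equation}
\end{lemma}
\begin{proof}
For $t=h$, take $k=0$, $\ell=1$ and $\delta\equiv\kappa\pmod h$. Let $t<h$ and read indices modulo $h$. Put $j_i=t+i\kappa$, and let $k\ge1$ be least with $j_k\in\{0,\ldots,t\}$. We first show that $j_k=0$.

Make cuts successively at $j_0,\ldots,j_{k-1}$. Just before the cut at $j_i$, the early indices are $1,\ldots,t-1$ and $j_i$, and $w_j=v_j$ at all other indices. To check this inductively, note that $j_i\notin\{0,\ldots,t-1\}$, so $v_{j_i}$ is removable. After its replacement, the old images $w_j$ with $j\notin\{1,\ldots,t-1\}$ are all vertices. The only image that changes has index $j_{i+1}$, and it moves into the open segment between the old $w_{j_{i+1}-1}$ and $w_{j_{i+1}}$. For $i+1<k$, this segment is an edge, so $j_{i+1}$ becomes early.

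Now consider the last cut. If $1\le j_k\le t-1$, only $t-1$ loose vertices remain, which is excluded. If $j_k=t$, the new image lies strictly between $w_{t-1}\in(v_{t-2},v_{t-1})$ and the vertex with index $t$. It is then an interior point, contrary to \eqref{eq:contact}. Hence $j_k=0$, and $v_0=\lambda^kv_t$ in the original polygon.

For $0\le j\le t$, let $\ell_j\ge1$ be least such that $\sigma(j)=j+\ell_j\kappa$ lies in $\{1,\ldots,t\}$. The first non-vertex in the orbit of $v_j$ is $\lambda^{\ell_j}v_j=w_{\sigma(j)}$. Fix $1\le j\le t$. The rotation orbit of $j$ enters $\{1,\ldots,t\}$ exactly when that of $j-1$ enters $\{0,\ldots,t-1\}$. The first return of $j-1$ to $\{0,\ldots,t\}$ is not at $0$, since the unique index with first return at $0$ is $t$. It is therefore at $\sigma(j-1)$. If $\sigma(j-1)<t$, we obtain $\sigma(j)=\sigma(j-1)+1$ and $\ell_j=\ell_{j-1}$. If $\sigma(j-1)=t$, the next return is at $0$ after $k$ more steps, so $\sigma(j)=1$ and $\ell_j=\ell_{j-1}+k$. This gives \eqref{eq:returns} with $\delta=\sigma(0)$ and $\ell=\ell_0$.
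\end{proof}

The following step is Karpelevi\v{c}'s projective deformation. It keeps every tight vertex tight, which allows us to use it under the bound on branching rows.

\begin{lemma}\label{lem:noskip}
One has $\delta=1$ or $\delta=t$.
\end{lemma}
\begin{proof}
Suppose $2\le\delta\le t-1$. First let $h=3$. Then $t=3$ and $\delta=2$, so $P_K$ has trace zero and $\operatorname{Re}\lambda=-1/2$. Hence $\lambda^2+\lambda+\rho^2=0$, and
\[
 1=(1-\rho^2)\lambda^{-2}+\rho^2\lambda^{-3}.
\]
Up to conjugation, $\pi<\theta<4\pi/3$ and $\rho$ is the radius of the triple $(1/2,2/3,1)$. By extremality and Lemma~\ref{lem:chains}, no triple has a larger radius. This contradicts Lemma~\ref{lem:compare}, because $n\ge4$ and $b\ge3$. From now on, $h\ge4$.

Put $x_j=v_j$ for $0\le j\le t$, and extend the sequence to $\mathbb Z$ by $x_{j-t}=\lambda^kx_j$. With $\mu=\lambda^\ell$, formula \eqref{eq:returns} becomes
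\begin{equation}\label{eq:spiral}
 z_j:=\mu x_{j-\delta}\in(x_{j-1},x_j)\qquad(j\in\mathbb Z),
\end{equation}
and $z_1,\ldots,z_t$ are the images of the loose vertices. No three consecutive points $x_j$ are collinear. It suffices to check $x_{-1},x_0,x_1$. Here $x_{-1}=\lambda^kv_{t-1}$ lies in $K$ and clockwise from $x_0$, so it is not on the line of the edge $[x_0,x_1]$.

For $1\le i\le t-1$, consider $\mu^{-1}$ times the line through $x_{i+\delta-1}$ and $x_{i+\delta}$. It passes through $x_i$. It is a negative power of $\lambda$ times an edge line of $K$, so it supports $K$. By \eqref{eq:spiral} and the non-collinearity, it contains neither $x_{i-1}$ nor $x_{i+1}$. Choose a real affine function $g_i$ that vanishes on this line and is positive on $K\setminus\{x_i\}$.

Replacing $x_j$, $\mu$, $\lambda^k$ and $\delta$ by $x_{t-j}$, $\lambda^k\mu$, $\lambda^{-k}$ and $t+1-\delta$ preserves these properties. We may thus assume $2\delta\le t+1$. Since $h\ge4$, this gives $\delta+1<h$, so $x_0,\ldots,x_{\delta+1}$ are distinct vertices.

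For small real $\tau$, put $x_1(\tau)=(1-\tau)x_1+\tau x_0$. For $2\le i\le\delta$, let $x_i(\tau)$ be the point where the line through $x_{i-1}(\tau)$ and $z_i$ meets $\{g_i=0\}$. Keep $x_{\delta+1},\ldots,x_t$ fixed and extend to $\mathbb Z$ as before. The orbits of $v_1,\ldots,v_t$, followed as long as they consist of vertices, partition $V$. Move each of these orbits with its first point. For small $\tau$, we obtain a convex $h$-gon $K_\tau$ in which all tight vertices remain tight.

We check \eqref{eq:spiral} for $K_\tau$ and $1\le j\le t$. The point $z_j$ moves only if $j$ is congruent modulo $t$ to one of $\delta+1,\ldots,2\delta$. For $2\le j\le\delta$, it is fixed and lies on the new edge by construction. For $j=1$ and for $\delta+2\le j\le t$, the edge line is unchanged, and $z_j$ is fixed or slides along that line. The only remaining image is
\[
 z_{\delta+1}(\tau)=(1-\tau)z_{\delta+1}+\tau z_\delta,
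\]
whose edge is $[x_\delta(\tau),x_{\delta+1}]$. We show that it can be placed strictly inside.

Put $a_i=z_i$ for $i\le\delta$ and $a_{\delta+1}=x_{\delta+1}$. Define real affine functions on the plane, for every real $\tau$, by
\[
 f_2^\tau(z)=\pm\det\bigl(x_1(\tau)-z_2,\,z-z_2\bigr),\qquad
 f_{i+1}^\tau=f_i^\tau(a_{i+1})\,g_i-g_i(a_{i+1})\,f_i^\tau\quad(2\le i\le\delta),
\]
with the sign chosen so that $f_2^0\ge0$ on $K$. Each $f_i^\tau$ is affine in $\tau$. By induction, $f_i^0$ vanishes on the edge $[x_{i-1},x_i]$ and is positive on the rest of $K$; the sign follows from $f_{i+1}^0(z_i)=f_i^0(a_{i+1})g_i(z_i)>0$. For small $\tau$, the function $f_i^\tau$ vanishes on the line through $x_{i-1}(\tau)$ and $a_i$.

Now take $\tau=1$. For $2\le i\le\delta$, we claim that $f_i^1(x_{i-1})<0$ and that $f_i^1>0$ on the boundary path from $z_i$ through $x_i,\ldots,x_{\delta+1}$, except at $z_i$. The zero line of $f_2^1$ is the chord through $x_0$ and $z_2$, and $f_2^1(x_1)=-f_2^0(x_0)<0$. This gives the claim for $i=2$. If it holds for some $i<\delta$, then
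\[
 f_{i+1}^1(x_i)=-g_i(z_{i+1})f_i^1(x_i)<0,\qquad
 f_{i+1}^1(z_i)=f_i^1(z_{i+1})g_i(z_i)>0.
\]
So the zero line of $f_{i+1}^1$ meets $\partial K$ at $z_{i+1}$ and at a point of $(z_i,x_i)$. It cuts off only the vertex $x_i$, which proves the claim for $i+1$.

The polynomial $\Phi(\tau)=f_{\delta+1}^\tau(z_{\delta+1}(\tau))$ has degree at most two, and
\[
 \Phi(0)=0,\qquad \Phi(1)=f_\delta^1(x_{\delta+1})\,g_\delta(z_\delta)>0.
\]
Either its linear coefficient is nonzero or its quadratic coefficient is positive. Hence $\Phi(\tau)>0$ for some arbitrarily small $\tau$. For such a $\tau$, the polygon $K_\tau$ is invariant, has the same $h$ and $t$, and has one vertex image in its interior. The support of $P_{K_\tau}$ contains that of $P_K$. Thus $K_\tau$ is critical, contrary to \eqref{eq:contact}.
\end{proof}

\begin{proposition}\label{prop:critical}
An extremal $\lambda$ satisfies $\rho=\rho_{n,b}(\theta)$. Conjugate if necessary so that its Farey neighbours of order $n$ are $p/q<\theta/2\pi<p'/s$ with $q<s$, and put $r=\min\{b,\floor{n/q}\}$. For every critical polygon $K$, the map $L$ has type $(p/q,r)$, the map $U$ has type $(p'/s,1)$, and
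\begin{equation}\label{eq:polygon-det}
 \det(I-zP_K)=(1-\beta z^q)^r-\alpha^rz^s,
\end{equation}
with $\alpha,\beta$ given by \eqref{eq:weights}.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:cuts}, we may take $K$ as in Lemma~\ref{lem:run}. We claim that, up to conjugation,
\begin{equation}\label{eq:shape}
 \begin{gathered}
 L\text{ has }t\text{ cycles, each with exactly one loose vertex, and}\\
 U\text{ has one cycle, which contains all loose vertices.}
 \end{gathered}
\end{equation}
For $t=1$, this holds because every cycle contains a loose vertex. Let $t\ge2$. If $\delta=1$, then for $0\le j<t$ the first non-vertex in the orbit of $v_j$ lies in $(v_j,v_{j+1})$. So $L$ leads from $v_j$ back to $v_j$, while $U$ leads to $v_{j+1}$, and from $v_t$ along tight vertices to $v_0$. This is \eqref{eq:shape}. If $\delta=t$, the first non-vertex in the orbit of $v_j$ lies in $(v_{j-1},v_j)$ for $1\le j\le t$, and that of $v_0$ lies in $(v_{t-1},v_t)$. Then \eqref{eq:shape} holds with $L$ and $U$ exchanged.

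For now, let $(p/q,r)$ and $(p'/s,1)$ denote the types in \eqref{eq:shape}, so $r=t$. The equality case of Lemma~\ref{lem:crossing} gives $p'q-ps=1$. Also $r\le b$, $qr\le h\le n$ and $r\le s\le h$. Put $A=q\theta-2\pi p$ and $B=2\pi p'-s\theta$.

Let $u_1,\ldots,u_r$ be the loose vertices in their order on the cycle of $U$. Put
\[
 X_j=\frac{L(u_j)}{\lambda u_j},\qquad Y_j=\frac{U(u_j)}{\lambda u_j}.
\]
Let $y_j\in(0,\pi)$ be the argument of $Y_j$. At a tight vertex, both maps multiply by $\lambda$ and add $\theta$ to the real argument. Following the cycles therefore gives
\[
 X_j=\lambda^{-q}=X,\qquad \arg X_j=-A,\qquad
 \prod_jY_j=\lambda^{-s},\qquad \sum_jy_j=B.
\]
The angle $A+y_j$ is subtended at $0$ by an edge, so it is less than $\pi$. Thus $T=(p/q,p'/s,r)$ is a triple.

Since $1\in(X,Y_j)$, all the points $Y_j$ lie on the line through $X$ and $1$. Write its polar equation with the function $\psi=\psi_\phi$. Jensen's inequality gives
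\[
 \log|Y|=\frac1r\sum_j\log|Y_j|=\frac1r\sum_j\psi(y_j)\ge\psi(B/r).
\]
By \eqref{eq:beyond}, we have $\rho\le\rho(T)$, with equality only if all $Y_j$ equal $Y$. Extremality and Lemma~\ref{lem:chains} force equality and show that no triple has a larger radius. Lemma~\ref{lem:compare} now identifies $\rho$, the fractions and $r$. In its case $q>s$, we have $r=1$, and one more conjugation gives the stated orientation.

Each loose row of $P_K$ has weights $\beta$ and $\alpha$. By \eqref{eq:shape}, the simple cycles of its graph are $r$ disjoint cycles of length $q$ and weight $\beta$, and one cycle of length $s$ and weight $\alpha^r$ that meets all of them. Expanding the determinant over sets of disjoint cycles gives \eqref{eq:polygon-det}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
The matrices with at most $b$ branching rows form a compact set. Each ray that meets $\Theta_{n,b}\setminus\{0\}$ therefore contains a farthest point. Proposition~\ref{prop:critical} and Lemma~\ref{lem:exists} give its modulus when $\theta/2\pi$ is not a Farey fraction of order $n$. In the other directions, the modulus is at most $1$.

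Conversely, the data in \eqref{eq:radius} form a triple for $\theta$ or $-\theta$, since $r\le\floor{n/q}\le s$. Lemma~\ref{lem:chains} realises all the stated points outside $[0,1]$. Each point of $[0,1]$ is an eigenvalue of the identity matrix with one row changed.
\end{proof}

\section{Boundary eigenvalues and free rows}\label{sec:boundary}

We now take $b=n$. The inner points of the Karpelevi\v{c} arcs are precisely the extremal points $\rho_{n,n}(\theta)e^{i\theta}$ of modulus less than $1$. We choose between $\lambda$ and $\overline\lambda$ as in Proposition~\ref{prop:critical}, where now $r=d$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Choose a communicating class $S$ whose submatrix $P_S$ has eigenvalue $\lambda$, with eigenvector $v$, and put $K=K(v)$. By Lemma~\ref{lem:contact}, the class is closed and every $\lambda v_i$ lies on $\partial K$. So does every $v_i$, because $\lambda$ maps the interior of $K$ into itself. Let the stochastic matrix $W$ express the coordinates $v_i$ in terms of the vertices. Uniqueness of boundary representations gives
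\begin{equation}\label{eq:intertwine}
 P_SW=WP_K.
\end{equation}
Let $V_0$ be a nonempty set of vertices that is closed for $P_K$. By \eqref{eq:intertwine}, the states whose rows in $W$ are supported on $V_0$ form a nonempty closed set for $P_S$. This set is all of $S$, so $V_0=V$. Thus $K$ is critical, and Proposition~\ref{prop:critical} applies. Put $h=h(K)$.

Each of the $d$ cycles of $L$ contains a loose vertex. By Lemma~\ref{lem:exists}, the matrix $P$ has at least $d$ branching rows.

There are $qd$ periodic vertices for $L$ and $s$ for $U$. At least $qd+s-h$ vertices are therefore periodic for both. By Lemma~\ref{lem:crossing}, at most $d$ of these are loose, so at least $qd+s-h-d$ vertices are tight. For each tight vertex $u$, choose a state with coordinate $u$. If its row is branching, at least two states have the coordinate $\lambda u$, since $\lambda u$ is extreme. The vertices $\lambda u$ are distinct, so this happens for at most $n-h$ vertices $u$. Hence at least
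\[
 (qd+s-h-d)-(n-h)=qd+s-n-d
\]
rows are deterministic.

It remains to prove \eqref{eq:ito}. The matrix $W$ has full column rank. By \eqref{eq:intertwine}, the spectrum of $P_S$ consists of that of $P_K$ and $|S|-h\le n-qd<q$ further eigenvalues. A transition of $P_S$ or $P_K$ from a coordinate with real argument $x$ leads to a coordinate with an argument in $[L(x),U(x)]$. If a closed walk of length $k$ increases the argument by $2\pi a$, monotonicity of $L$ and $U$ gives $p/q\le a/k\le p'/s$. This forces $k\ge q$. Therefore $\tr P_S^k=\tr P_K^k=0$ for $1\le k<q$. Newton's identities show that the further eigenvalues are zero, and \eqref{eq:ito} follows from \eqref{eq:polygon-det}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Put $d=\floor{n/q}$. Lemma~\ref{lem:chains} shows that a block of $d$ free rows attains the whole arc. A block of $\floor{n/2}$ free rows attains every point of $\Theta_n$ with argument outside $(-2\pi/n,2\pi/n)$. The remaining points lie in $H_n$. The necessity in (b) follows from (a) for an arc ending at $-1$, where $q=2$.

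For the lower bound in (a), suppose that $P\in\Q_{n,F}$ has an inner point $\lambda$ as an eigenvalue and that $|F|\le d-1$. Since $P$ has at least $d$ branching rows, the shared vector $c$ has at least two positive entries. All deterministic rows are therefore free. Theorem~\ref{thm:structure} gives
\[
 0\ge(qd+s-n-d)-(d-1)=(q-2)(d-1)+(q+s-1-n).
\]
Both terms on the right are nonnegative. Hence $n=q+s-1$, exactly $d-1$ rows are deterministic, these are the rows in $F$, and either $d=1$ or $q=2$.

If $d=1$, then $P$ is circulant and $\lambda\in H_n$. The polygon $H_n$ is then invariant. Its matrix has positive entries on two consecutive cyclic diagonals, so the polygon is critical. Its maps $L$ and $U$ are rotations, and all $n$ vertices are periodic for both. Proposition~\ref{prop:critical} gives $qd=n=s$. This is impossible, since $q\ge2$ is coprime to $s$.

Let $q=2$ and $d\ge2$. Then $s$ is odd and $n=s+1=2d$. The polygon $K$ in the preceding proof has at least $2d$ vertices. Hence $P=P_K$ after relabelling, and $L(v_j)=v_{j+d}$ in counterclockwise numbering. Thus the states form $d$ pairs $\{v_j,v_{j+d}\}$. Each state can move to its partner, and a branching state $v_j$ has one further successor $v_{j+d+1}$, in the next pair. There are no loops, and the pairs are the only cycles of length two. Every pair contains a branching state. As there are $d+1$ branching states, exactly one pair contains two.

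From \eqref{eq:ito}, with $s\ge3$ odd, we obtain $\tr P^2=2d\beta$ and $\tr P^4=2d\beta^2$. Equality therefore holds throughout
\[
 \tr P^4\ge\sum_i\bigl((P^2)_{ii}\bigr)^2\ge\frac{(\tr P^2)^2}{2d},
\]
and $(P^2)_{ii}=\beta$ for every $i$.

Return to the labels in $\mathbb Z_n$. Let $\{a,a'\}$ be the pair of two branching states. Their further successors form the next pair, and exactly one of them is branching. Call it $x$, and choose the notation so that it is the successor of $a$. The states $a,a',x$ are not free, so $c$ is supported on the two displacements $g=a'-a$ and $g'=x-a$. The transition from $a'$ to $a$ gives $-g\in\{g,g'\}$. If $-g=g'$, then $x$ can move to $x+g=a$, creating a cycle of length two that is not a pair. Thus $2g=0$. The partner of $x$ is then $a'+g'=x+g$, and it returns to $x$ with probability one. Consequently,
\[
 c_g^2=(P^2)_{aa}=\beta=(P^2)_{xx}=c_g.
\]
This contradicts $0<c_g<1$.
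\end{proof}

\section{Complete spectra and two arbitrary rows}\label{sec:spectra}

Say that two distinct rows \emph{match} if they have the same diagonal entry and the same multiset of entries. Any two rows outside $F$ match, while a single row outside $F$ imposes no condition. Theorem~\ref{thm:main}(c) thus follows from the next proposition. For $n\equiv2\pmod4$, it is contained in the proof of \cite[Theorem~5.7]{VG}. In the other orders, that paper excludes two consecutive rows when $4\mid n$ and three consecutive rows when $n$ is odd.

\begin{proposition}\label{prop:match}
For every $n\ge10$, some list in $\Sp_n$ is not the spectrum of any stochastic matrix with two matching rows.
\end{proposition}

We use the following family. Let $k\ge5$, $0<w<1/4$, $0<\delta\le\sqrt w/(400k^2)$ and $R=1-\delta$. For $\mathbf r=(r_0,\ldots,r_{k-2})\in(w,R]^{k-1}$, put $r_{k-1}=R$. Define a stochastic matrix $M=M(\mathbf r)$ on the states $x_i,y_i$, $i\in\mathbb Z_k$, by
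\[
 M_{x_ix_i}=\delta,\quad M_{x_iy_i}=r_i,\quad M_{x_ix_{i+1}}=R-r_i,\quad
 M_{y_ix_i}=w/r_i,\quad M_{y_iy_{i+1}}=1-w/r_i.
\]
Lemmas~5.5 and~5.6 of \cite{VG} give the following facts.
\begin{enumerate}
\item[(i)] $\tr M^2=k(\delta^2+2w)$ and $\tr M^4=k(\delta^4+4w\delta^2+2w^2)$.
\item[(ii)] Every nonnegative matrix with the spectrum of $M(\mathbf r)$ is irreducible. If it is stochastic, it equals some $M(\mathbf r')$ after relabelling.
\item[(iii)] The map from $\mathbf r$ to the coefficients of the characteristic polynomial has rank $k-1$ at some point of $(w,R)^{k-1}$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:match}]
For $n=2k$, we repeat the dimension count of \cite{VG}. If two rows of $M(\mathbf r')$ match, then for some $i\ne j$ we have $r_i'=r_j'$, or $r_i'+r_j'=R$, or $w/r_i'+w/r_j'=1$. The coefficient vectors of these matrices form a semialgebraic set of dimension at most $k-2$. The coefficient map is rational, so by (iii) it has rank $k-1$ on a dense open set. Hence a dense set of parameters $\mathbf r$ gives polynomials outside the exceptional set. Call these parameters \emph{good}. By (ii), they prove the assertion for $n=2k$.

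Let $n=2k+1$. At $\delta=0$ and $r_i=1$, the eigenvalues of $M$ are the solutions of $z^2-w=(1-w)\omega z$ with $\omega^k=1$. For each small $w$, choose $\delta\le w$ and a good $\mathbf r$ so that the eigenvalues of $M_w=M(\mathbf r)$ are within $w$ of these solutions. As $w\to0$, exactly $k$ of them tend to the $k$th roots of unity, and the others are $O(w)$.

Suppose that, along a sequence $w\to0$, there are stochastic matrices $Q_w$ with two matching rows and with the spectrum of $M_w\oplus[1]$. Each has exactly two closed communicating classes. Pass to a subsequence on which these classes $D_1,D_2$ are fixed and $Q_w$ converges. The limit is block triangular, with stochastic blocks on $D_1,D_2$ and a substochastic block on any other states. A block with eigenvalue $e^{2\pi i/k}$ has all $k$th roots of unity as eigenvalues, including $1$. Since $1$ has multiplicity two, we may assume that this is the block on $D_1$. Apart from one eigenvalue $1$, the eigenvalues of $Q_w$ on $D_2$ are therefore $O(w)$.

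Delete $D_2$ from $Q_w$, and call the remaining matrix $N$. By (i),
\[
 \tr N^2=2kw+O(w^2),\qquad \tr N^4=2kw^2+O(w^3).
\]
A nonnegative matrix of order $a$ satisfies $(\tr N^2)^2\le a\tr N^4$. For small $w$, the order of $N$ is thus at least $2k$, and $D_2$ is a single absorbing state. Now $N$ has the spectrum of $M_w$ and is irreducible by (ii). It contains the closed class $D_1$, so $Q_w=N\oplus[1]$ with $N$ stochastic. No two rows of $N$ match, and none has diagonal entry $1$. This contradiction proves the assertion for odd $n$.
\end{proof}

\section{Remaining questions}\label{sec:questions}

We have determined which points of $\partial\Theta_n$ a block of free rows attains, but not the boundary of $\Om_{n,F}$ inside $\Theta_n$. For a block of size $b$, Theorem~\ref{thm:region} gives $H_n\cup\Theta_{n,b}\subseteq\Om_{n,F}$, and this inclusion can be strict. Take $n=8$ and $F=\{7,0\}$. Let each state $i\notin F$ move to $i+1$ and $i-1$ with probabilities $a$ and $1-a$, and let both free states move to $1$ and $6$ with these probabilities. With $\omega=e^{6\pi i/7}$, the vector $(\omega^j)_{j=0}^7$ has eigenvalue $a\omega+(1-a)\overline\omega$. At argument $8\pi/9$, this segment has modulus $\cos(\pi/7)/\cos(\pi/9)>0.958$. The radius of $H_8$ in that direction is less than $0.925$, and \eqref{eq:radius} gives $\rho_{8,2}(8\pi/9)<0.958$. A full description must therefore include matrices whose shared rows branch.

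Which sets $F$ with $|F|\ge\floor{n/2}$ give $\Om_{n,F}=\Theta_n$? Theorem~\ref{thm:main} shows that no smaller set does and that blocks of this size do, but it does not classify the other sets.

Finally, does Theorem~\ref{thm:main}(c) hold for all $3\le n\le9$? We have not settled this range.

\begin{thebibliography}{99}
\bibitem{Djokovic} D.~\v{Z}. \DJ okovi\'c, Cyclic polygons, roots of polynomials with decreasing nonnegative coefficients, and eigenvalues of stochastic matrices, \emph{Linear Algebra Appl.} 142 (1990), 173--193.
\bibitem{DD} N.~Dmitriev and E.~Dynkin, On characteristic roots of stochastic matrices, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 10 (1946), 167--184.
\bibitem{Ito} H.~Ito, A new statement about the theorem determining the region of eigenvalues of stochastic matrices, \emph{Linear Algebra Appl.} 267 (1997), 241--246.
\bibitem{JP} C.~R. Johnson and P.~Paparella, A matricial view of the Karpelevi\v{c} theorem, \emph{Linear Algebra Appl.} 520 (2017), 1--15.
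\bibitem{Karp} F.~I. Karpelevi\v{c}, On the characteristic roots of matrices with nonnegative elements, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 15 (1951), 361--383.
\bibitem{Kirkland} S.~Kirkland, An eigenvalue region for Leslie matrices, \emph{SIAM J. Matrix Anal. Appl.} 13 (1992), 507--529.
\bibitem{KLS} S.~Kirkland, T.~Laffey and H.~\v{S}migoc, The Karpelevi\v{c} region revisited, \emph{J. Math. Anal. Appl.} 490 (2020), 124332.
\bibitem{KS} S.~Kirkland and H.~\v{S}migoc, Stochastic matrices realising the boundary of the Karpelevi\v{c} region, \emph{Linear Algebra Appl.} 635 (2022), 116--138.
\bibitem{VG} B.~Verbeken and V.~Ginis, Spectra of stochastic matrices with a Toeplitz interior, arXiv:2610.42072 (2026).
\bibitem{VGpoly} B.~Verbeken and V.~Ginis, A proof of the Karpelevi\v{c} theorem via invariant polygons, arXiv:2609.26058 (2026).
\bibitem{VGtwo} B.~Verbeken and V.~Ginis, The eigenvalue region of a family of Markov chains with randomness confined to two states, arXiv:2609.31768 (2026).
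\bibitem{VGII} B.~Verbeken and V.~Ginis, Stochastic realisers of non-degenerate full-degree Type~II reduced Ito polynomials, arXiv:2609.26055 (2026).
\bibitem{VGIII} B.~Verbeken and V.~Ginis, The Type~III realisation conjecture of Kirkland and \v{S}migoc, arXiv:2607.27219 (2026).
\end{thebibliography}

\end{document}
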